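\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathbf{Fc}}
\newcommand{\st}{\mathbf{st}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Hc}{H_{\mathrm c}^\bullet}
\newcommand{\Cc}{C_{\mathrm c}^\bullet}
\newcommand{\Cone}{\mathscr{C}}

\title{Local Cohomology and the Frontier Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nanda's theorem that a regular CW complex has a coarsest stratification into cohomology manifolds made of cells, and that its strata are the isomorphism classes in a localization of the face poset. The proof rests on one elementary lemma: if the local cohomology of every term of a filtration is locally constant along strata, then the frontier axiom holds within every open union of cells. Applied to the whole complex, this lemma gives the frontier axiom for Nanda's filtration. Applied to an open star, it shows that every other stratification by unions of cells is a refinement. The categorical statement then follows from the universal property of localization.
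\end{abstract}

\maketitle

\section{Introduction}

Roughly speaking, a {\bf stratification} cuts a space into connected manifold-like pieces, called {\em strata}, so that the space looks the same near all points of a stratum and the closure of a stratum is a union of strata. The second requirement is the {\em frontier axiom}. A regular CW complex is stratified by its cells, but one can usually merge many of these. The coarsest stratification obtainable in this way is called {\bf canonical}.

For example, attach a $2$-sphere to a closed disk at one point $p$ of its rim. The open disk and the punctured sphere are the two-dimensional canonical strata, and removing them leaves a circle. Although this circle is a manifold, it cannot be a stratum, because the closure of the punctured sphere meets it only at $p$. Local cohomology notices the problem, since it vanishes at all points of the rim other than $p$. Our main observation is that such a problem can never go unnoticed, whatever the coefficients.

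Fix a nonzero commutative ring $R$ with identity, and let $X$ be a finite-dimensional, locally finite regular CW complex.\footnote{Local finiteness is equivalent to local compactness, which is part of the definition of a stratified space.} Write $\Fc(X)$ for its poset of open cells, where $x\geq y$ means that $y$ is a face of $x$. The cells of the open star $\st(y)=\{x\mid x\geq y\}$ span a cochain complex $\bL^\bullet(y)$ over $R$, and each relation $x\geq y$ gives an inclusion $\bL^\bullet(x)\hookrightarrow\bL^\bullet(y)$. We will prove the following result of Nanda \cite[Thm 1.1]{nanda}, whose full form appears as Theorem \ref{thm:full}.

\begin{theorem}\label{thm:main}
The canonical stratification of $X$ exists. Its strata are the isomorphism classes of a category $\bS$ obtained from $\Fc(X)$ by inverting an explicit set of face relations, each of which is sent by $\bL^\bullet$ to a quasi-isomorphism.
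\end{theorem}

We keep Nanda's construction and change the proof in three ways. First, the axioms for a stratification are replaced, once and for all, by two conditions on cells. Second, a single lemma about cellular cochains (Lemma \ref{lem:frontier}) supplies both the frontier axiom and the comparison with all other stratifications. Third, localization enters only in the last paragraph of the proof. We need no description of morphisms in $\bS$, no monotonicity lemma for them, and no separate treatment of top strata.

Section \ref{sec:prelim} contains the definitions, and Section \ref{sec:local} extracts the two cellular conditions from them. In Section \ref{sec:recog} we prove the main lemma and deduce that these conditions are sufficient. Section \ref{sec:canon} completes the proof of Theorem \ref{thm:main}.

\subsection*{Context}

The construction in \cite{nanda} is modeled on the canonical filtrations of Goresky and MacPherson \cite[Sec 4]{gm}, which were simplified for PL spaces by Rourke and Sanderson \cite{rs}. From \cite{gm} we borrow the plan of showing inductively that each term of the canonical filtration is a union of strata of any given stratification. There the given stratification is locally a product; here it need not be, and Lemma \ref{lem:frontier} takes the place of that hypothesis. Our first cellular condition is a cohomological form of the {\em very strong} homology stratifications described, following \cite{rs}, by Brown and Wang \cite[Sec 1.1]{bw}, who point out the analogy with Nanda's definition. Regarding a stratification as a map to a poset, and localizing over that poset, is also a familiar idea; see \cite{as}.

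Several later papers prove related theorems for different notions of stratification. Brown and Wang \cite{bw} ask that one fixed sheaf be constructible. Nanda and Patel \cite{np} do the same for a bisheaf, with no link axiom and a weaker frontier axiom. Asai and Shah \cite{as} test only the local homology of the subcomplex that remains at each step, so the whole rim in the example above becomes one stratum. These results do not give Theorem \ref{thm:main}, and we use none of them. From \cite{nanda} we use only definitions.

\section{Preliminaries}\label{sec:prelim}

All cohomology has coefficients in $R$. We assume the basic properties of cellular and compactly-supported cohomology \cite{hatcher}, along with three standard facts about a regular CW complex \cite{lw}: its face poset is graded by dimension, the incidence number of a cell with a codimension-one face is $\pm1$, and its barycentric subdivision is a simplicial complex. Sets of cells are identified with their unions. Such a set is open when it is upward closed, and connected when any two of its cells are joined by a zigzag of face relations within it. Its closure consists of all faces of its cells.

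\subsection{Cohomological stratifications}

Consider a locally compact Hausdorff space with a filtration by closed subspaces
\[
\varnothing=X_{-1}\subset X_0\subset\cdots\subset X_n=X.
\]
We call $X_i-X_{i-1}$ the $i$-th {\bf layer} (it may be empty), and its connected components the {\bf $i$-strata}. Each open set $U$ has a {\bf tower} of compactly-supported singular cochain complexes and surjective restriction maps
\[
T(U)=\big(\Cc(U\cap X_n)\twoheadrightarrow\cdots\twoheadrightarrow\Cc(U\cap X_0)\big).
\]
For the polyhedral spaces which concern us, the kernel of the map leaving $\Cc(U\cap X_i)$ computes the compactly-supported cohomology of the $i$-th layer of $U$. This is the direct sum of $\Hc(U\cap\tau)$ over the $i$-strata $\tau$. A map of towers is a {\em quasi-isomorphism} if it is one at each level.

An inclusion $V\subset U$ of open sets gives maps $T(V)\leftarrow T_V(U)\to T(U)$, where the middle tower consists of the cochains with compact support in $V$. The left map is a quasi-isomorphism by excision, so we obtain {\em extension by zero} $T(V)\to T(U)$ in the derived category (that is, after inverting quasi-isomorphisms). Call $V\subset U$ an {\bf equivalence} if the induced map $\Hc(V\cap X_i)\to\Hc(U\cap X_i)$ is an isomorphism for every $i$.

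\begin{definition}[{\cite[Def 2.1]{nanda}}]\label{def:strat}
The filtration $X_\bullet$ is an $n$-dimensional {\bf stratification} if it satisfies two axioms.
\begin{itemize}
\item {\bf Frontier:} a stratum $\sigma$ which meets the closure of a stratum $\tau$ is contained in that closure. We then write $\tau\succeq\sigma$.
\item {\bf Link:} each $d$-stratum $\sigma$ has an $(n-d-1)$-dimensional stratified space $L$ and a family of {\em basic} open subsets of $X-X_{d-1}$, including arbitrarily small neighborhoods of every point of $\sigma$, with the properties below. Here $\Cone$ denotes the open cone, and $M=\Cone L\times\R^d$ is filtered by $M_i=\Cone L_{i-d-1}\times\R^d$ for $i\geq d$ and $M_i=\varnothing$ for $i<d$.
\begin{enumerate}
\item Every basic $U$ admits a quasi-isomorphism $f_U:T(M)\to T(U)$.
\item There is a surjection $\Phi$ from the strata of $L$ to the strata $\tau\succ\sigma$, raising dimension by $d+1$, such that the maps induced by $f_U$ on layers restrict to isomorphisms
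\[
\Hc\big(\Phi^{-1}(\tau)\times(0,1)\times\R^d\big)\simeq\Hc(U\cap\tau).
\]
\item For basic $V\subset U$, one can choose $f_V$ so that its composite with extension by zero is $f_U$. In particular, $V\subset U$ is an equivalence.
\end{enumerate}
\end{itemize}
\end{definition}

Each $X_i$ is closed and each stratum is closed in its layer. Hence $\tau\succ\sigma$ forces $\dim\tau>\dim\sigma$, and $\succeq$ is a partial order.

\begin{remark}
We have made three conventions explicit. The cone point is omitted in (2), because it belongs to the $d$-th layer. The triangle in (3) is read in the derived category, where the map induced by inclusion is defined; in \cite{nanda} this invertible arrow is drawn from $U$ to $V$. Finally, a basic set serves as a basic neighborhood for every point of $\sigma$ that it contains, as it does in \cite[Rem 2.3]{nanda}.
\end{remark}

\begin{definition}
A stratification of a regular CW complex is {\bf cellular} if its strata are unions of cells, or equivalently if every $X_i$ is a subcomplex. A cellular stratification is {\bf canonical} if each stratum of every cellular stratification lies inside one of its strata.
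\end{definition}

\subsection{Localizations of posets}

The {\bf localization} of a poset $P$ about a set $W$ of its relations is a category $P[W^{-1}]$ with the same objects as $P$. It receives a functor from $P$ which is the identity on objects and makes the members of $W$ invertible. Every functor on $P$ which makes them invertible factors uniquely through this one \cite[Ch I.1]{gz}. Nothing else about localization will be needed.

\section{Local cohomology of filtered complexes}\label{sec:local}

From now on $X$ is a finite-dimensional, locally finite regular CW complex, and $X_\bullet$ is a filtration by subcomplexes. A set $A$ of cells is {\bf convex} if it contains every cell lying between two of its members. A finite convex set is the basis of a cochain complex $C^\bullet(A)$, graded by dimension, whose differential
\[
\delta z=\sum_{w\in A}\langle w,z\rangle\,w
\]
is given by incidence numbers. Its cohomology is $\Hc(A)$, and $\bL^\bullet(y)=C^\bullet(\st(y))$. If $A'$ is upward closed in $A$, there is a short exact sequence
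\begin{equation}\label{eq:ses}
0\to C^\bullet(A')\to C^\bullet(A)\to C^\bullet(A-A')\to0,
\end{equation}
whose first map induces extension by zero.

\begin{definition}
The filtration $X_\bullet$ is {\bf uniform} if
\begin{itemize}
\item[(U1)] $\st(x)\subset\st(y)$ is an equivalence whenever $x\geq y$ lie in the same layer, and
\item[(U2)] the maximal cells of the $i$-th layer have dimension $i$, for every $i$.
\end{itemize}
\end{definition}

Two standard facts connect open stars with the link axiom. Given a point $p$, take the open simplex of the barycentric subdivision which contains it, and shrink the open star of that simplex linearly towards $p$ by a factor in $(0,1]$. We call the resulting sets the {\bf conical neighborhoods} of $p$. They form a neighborhood basis.

\begin{lemma}\label{lem:standard}
Let $y$ be a cell of $X$.
\begin{enumerate}
\item[(a)] If $N$ is a conical neighborhood of a point $p\in y$, then $N\subset\st(y)$ is an equivalence.
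\item[(b)] If a zigzag of equivalences joins $\st(y)$ to an open set $U$, then the resulting isomorphism in the derived category is represented by a map of towers $T(\st(y))\to T(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Z=X_i$. We may assume $p\in Z$, since otherwise both sets miss $Z$. The map in question is $H^\bullet(Z,Z-N)\to H^\bullet(Z,Z-\st(y))$, so it suffices to deformation retract $Z-p$ onto each of $Z-N$ and $Z-\st(y)$. For the first, push radially away from $p$. For the second, remove the cells of $\st(y)\cap Z$ in order of decreasing dimension: a closed ball with one point deleted deformation retracts onto what remains of its boundary.

(b) Let $P$ be the cellular tower $C^\bullet(\st(y)\cap X_\bullet)$. Evaluating cochains on the cells, using a locally finite triangulation of $\st(y)$ compatible with them, gives the usual quasi-isomorphism $T(\st(y))\to P$. For any tower $T$ of surjections, the complex $\mathrm{Hom}^\bullet(P,T)$ has a finite filtration with one quotient for each cell $z\geq y$. If $z$ lies in the $i$-th layer, this quotient is a shift of $\ker(T_n\to T_{i-1})$. So $\mathrm{Hom}^\bullet(P,-)$ preserves quasi-isomorphisms of such towers, and maps from $P$ lift along them up to homotopy. Carry the identity of $P$ to $T(\st(y))$ and then along the zigzag. This gives a map $P\to T(U)$, which we precompose with $T(\st(y))\to P$.
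\end{proof}

\begin{proposition}\label{prop:necessary}
Every cellular stratification is uniform.
\end{proposition}
\begin{proof}
Let $y$ be a cell in a $d$-stratum $\sigma$, and let $U\subset\st(y)$ be a basic neighborhood of a point $p\in y$. Choose a conical neighborhood $N$ and a basic neighborhood $U'$ of $p$ with
\[
U'\subset N\subset U\subset\st(y).
\]
Both $U'\subset U$ and $N\subset\st(y)$ are equivalences, so the maps induced by $N\subset U$ are surjective and injective. It follows that $U\subset\st(y)$ is an equivalence.

If $x\geq y$ lies in $\sigma$, then $U$ meets $x$, so some point of $x$ has a basic neighborhood $V\subset U\cap\st(x)$. The inclusions $V\subset\st(x)$ and $V\subset U\subset\st(y)$ are equivalences, which gives (U1). If $y$ is maximal in its layer, then $\st(y)\cap X_d=y$. Thus $\Hc(y)\simeq\Hc(U\cap X_d)\simeq\Hc(\R^d)$, which gives (U2).
\end{proof}

\section{Recognizing stratifications}\label{sec:recog}

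Throughout this section $X_\bullet$ is uniform. Let $U$ be an upward closed set of cells, and call the connected components of its intersections with the layers the {\bf pieces} of $U$. The pieces of $X$ itself are the strata.

\begin{lemma}\label{lem:pieces}
If $x\geq y$ lie in the same piece of $U$, and $A$ is a convex union of pieces of $U$, then $\Hc(\st(x)\cap A)\to\Hc(\st(y)\cap A)$ is an isomorphism.
\end{lemma}
\begin{proof}
By (U1) the conclusion holds with $X_i$ in place of $A$. By \eqref{eq:ses} and the five lemma, it holds for each layer. Both stars lie in $U$, and no face relation joins distinct pieces of one layer, so the map for a layer is the direct sum of the maps for its pieces. The conclusion therefore holds for any union of pieces within one layer. The five lemma now gives it for $A\cap X_i$, by induction on $i$.
\end{proof}

The next lemma is the main step of the proof.

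\begin{lemma}\label{lem:frontier}
The closure in $U$ of any piece of $U$ is a union of pieces.
\end{lemma}
\begin{proof}
Let $A$ be the closure in $U$ of a piece $\tau$. Suppose that some piece $\sigma$ meets $A$ without being contained in it, and choose $\sigma$ in the highest possible layer, say the $i$-th. Then $A'=A-X_i$ is a convex union of pieces. Pick a cell $x\in\sigma-A$ and a maximal cell $y$ of $\sigma\cap A$, and put $B=\st(y)\cap A'$. The star of $x$ misses $A$. Applying Lemma \ref{lem:pieces} along a zigzag in $\sigma$ from $y$ to $x$, we get
\[
\Hc(B)\simeq\Hc(\st(x)\cap A')=0.
\]
By the maximality of $y$, the set $B$ consists of all cells of $A$ strictly above $y$. Since $\sigma\neq\tau$, the cell $y$ is a proper face of a cell of $\tau$, and hence a codimension-one face of some cell of $A$. So the coboundary $\delta y$, computed in $C^\bullet(\st(y)\cap A)$, is a nonzero cocycle of the subcomplex $C^\bullet(B)$. It is not a coboundary there, because $B$ has no cells of dimension $\dim y$. This contradicts $\Hc(B)=0$.
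\end{proof}

\begin{remark}
It matters that we use the lowest degree. The proof of \cite[Prop 5.9]{nanda} detects adjacency to a stratum $\tau$ by cohomology in degree $\dim\tau$, but that group can vanish. Take $R=\mathbb{Q}$, let $X$ be the suspension of a triangulated $\R P^2$, and let $\tau$ be the complement of the two poles. A pole $y$ lies in the closure of $\tau$, yet $H^3_{\mathrm c}(\st(y)\cap\tau)\simeq H^2(\R P^2;\mathbb{Q})=0$.
\end{remark}

\begin{proposition}\label{prop:sufficient}
Every uniform filtration is a stratification.
\end{proposition}
\begin{proof}
The frontier axiom is Lemma \ref{lem:frontier} with $U=X$. For the link axiom we induct on $n$, the case $n=-1$ being vacuous. Barycentric subdivision preserves (U2), and it preserves (U1) by Lemma \ref{lem:standard}(a) with shrinking factor $1$. So we may assume that $X$ is simplicial.

Given a $d$-stratum $\sigma$, use (U2) to choose a $d$-simplex $w$ in it. Let $L$ be the simplicial link of $w$ in $X$, and let $L_j$ be its link in $X_{j+d+1}$. The join $z\mapsto z*w$ identifies the face poset of $L$ with $\st(w)-w$. It preserves incidence numbers, and raises both dimensions and layers by $d+1$. Thus $L_\bullet$ is uniform, and by induction it is a stratification. Join coordinates identify $\st(w)$ with $M=\Cone L\times\R^d$ as a filtered space.

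For each stratum $\lambda$ of $L$, the set $\lambda\times(0,1)\times\R^d$ is connected and lies in one layer of $X$, hence in one stratum $\Phi(\lambda)$. The strata which arise are those meeting $\st(w)-w$. By the frontier axiom these are exactly the strata $\tau\succ\sigma$, and for them we have
\[
M\cap\tau=\Phi^{-1}(\tau)\times(0,1)\times\R^d.
\]

Declare the conical neighborhoods of points of $\sigma$ to be basic. Since $\sigma$ is connected, (U1) and Lemma \ref{lem:standard}(a) join $M=\st(w)$ to any basic $U$ by a zigzag of equivalences. Lemma \ref{lem:standard}(b) turns this zigzag into a map $f_U$ as in (1). By the five lemma, an equivalence induces isomorphisms on the cohomology of layers, and hence on each summand $\Hc(-\cap\tau)$. This gives (2). Finally, let $V\subset U$ be basic sets centered at points of the cells $x$ and $y$ respectively. Then $x$ meets $\st(y)$, so $x\geq y$. The inclusions $V\subset\st(x)\subset\st(y)$ and $U\subset\st(y)$ are equivalences, hence so is $V\subset U$. Appending it to the zigzag for $U$ produces the map $f_V$ required in (3).
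\end{proof}

\section{Identifying canonical strata}\label{sec:canon}

Let $n=\dim X$. The following is the construction of \cite[Def 5.1]{nanda}.

\begin{definition}\label{def:Y}
Set $Y_0=X$ and $W_{-1}=\varnothing$. Given subcomplexes $Y_0\supset\cdots\supset Y_d$, let $E_d$ consist of the relations $x\geq y$ in $Y_d$ for which
\[
\Hc(\st(x)\cap Y_j)\to\Hc(\st(y)\cap Y_j)
\]
is an isomorphism for every $j\leq d$. Call a cell $y$ of $Y_d$ {\bf generic} if
\begin{itemize}
\item $\Hc(\st(y)\cap Y_d)$ is a single copy of $R$ in degree $n-d$, and
\item $(x\geq y)\in E_d$ for every cell $x\geq y$ of $Y_d$.
\end{itemize}
Let $Y_{d+1}$ consist of the non-generic cells of $Y_d$. Form $W_d$ by adding to $W_{d-1}$ all relations $x\geq y$ in $Y_d$ with $y$ generic, and put $\bS_d=\Fc(X)[W_d^{-1}]$.
\end{definition}

The set $E_d$ has the {\em two-out-of-three} property: if it contains two of the three relations among cells $z\geq x\geq y$ of $Y_d$, then it contains the third. Consequently the generic cells are upward closed in $Y_d$, and $Y_{d+1}$ is indeed a subcomplex. It also follows that $W_d-W_{d-1}$ is the set of all face relations within $Y_d-Y_{d+1}$.

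\begin{proposition}\label{prop:exists}
The subcomplexes $X_i=Y_{n-i}$ form a stratification of $X$.
\end{proposition}
\begin{proof}
If $\dim Y_d\leq n-d$, then every $(n-d)$-cell of $Y_d$ is generic. By induction this bound holds for all $d$, and $Y_{n+1}=\varnothing$. Let $x\geq y$ lie in $Y_d-Y_{d+1}$. The map displayed in Definition \ref{def:Y} is an isomorphism for $j\leq d$ because $y$ is generic, and for $j>d$ because both stars miss $Y_j$. This is (U1). A maximal cell $y$ of $Y_d-Y_{d+1}$ has $\st(y)\cap Y_d=y$, so genericity forces $\dim y=n-d$. This is (U2), and Proposition \ref{prop:sufficient} applies.
\end{proof}

\begin{proposition}\label{prop:coarsest}
If $X_\bullet$ is any cellular stratification of $X$, then every $Y_d$ is a union of strata of $X_\bullet$.
\end{proposition}
\begin{proof}
Strata and pieces will refer to $X_\bullet$, which is uniform by Proposition \ref{prop:necessary}. The claim holds for $Y_0$, so assume it for $Y_0,\ldots,Y_d$. Lemma \ref{lem:pieces}, with $U=X$ and $A=Y_j$ for $j\leq d$, shows that
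\begin{equation}\label{eq:inE}
\text{every face relation within a stratum contained in $Y_d$ belongs to $E_d$.}
\end{equation}
Strata are connected and generic cells are upward closed in $Y_d$. It therefore suffices to show that if $x\geq y$ lie in one such stratum and $x$ is generic, then $y$ is generic.

By \eqref{eq:inE} we have $(x\geq y)\in E_d$, so $\Hc(\st(y)\cap Y_d)$ is as required. Now let $z\geq y$ be any cell of $Y_d$, and let $\tau\subset Y_d$ be the piece of $U=\st(y)$ which contains $z$. The closure of $\tau$ contains $y$, so by Lemma \ref{lem:frontier} it contains $x$. Choose $z'\in\tau$ with $z'\geq x$. Since $x$ is generic we have $(z'\geq x)\in E_d$, whence $(z'\geq y)\in E_d$. For any relation $u\geq v$ within $\tau$, two-out-of-three and \eqref{eq:inE} give
\[
(u\geq y)\in E_d\iff(v\geq y)\in E_d.
\]
Following a zigzag in $\tau$ from $z'$ to $z$, we conclude that $(z\geq y)\in E_d$. Thus $y$ is generic.
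\end{proof}

We can now prove the full result, which contains both Theorem \ref{thm:main} and \cite[Thm 5.10]{nanda}.

\begin{theorem}\label{thm:full}
Let $X$ be a locally finite regular CW complex of dimension $n$, with $Y_\bullet$, $W_\bullet$ and $\bS_\bullet$ as in Definition \ref{def:Y}.
\begin{enumerate}
\item The filtration $Y_n\subset\cdots\subset Y_0$ is the unique canonical stratification of $X$.
\item For $0\leq d\leq k\leq n$, the canonical $(n-d)$-strata are exactly the isomorphism classes in $\bS_k$ of the $(n-d)$-cells of $Y_d$.
\item Every relation in $W_n$ is sent by $\bL^\bullet$ to a quasi-isomorphism, and two cells are isomorphic in $\bS=\bS_n$ if and only if they share a canonical stratum.
\end{enumerate}
\end{theorem}
\begin{proof}
The filtration is a stratification by Proposition \ref{prop:exists}. By Proposition \ref{prop:coarsest}, a stratum of any cellular stratification lies in a single $Y_d-Y_{d+1}$, and being connected, in a single component of it. So our stratification is canonical. Two canonical stratifications refine each other and hence have the same strata, whose dimensions are determined by (U2). This proves (1).

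Let $\pi$ send each cell to its canonical stratum. By the frontier axiom, $\pi$ is a functor from $\Fc(X)$ to the poset of canonical strata. It sends $W_k$ to identities, so it factors through $\bS_k$. Isomorphic objects of a poset are equal, so cells isomorphic in $\bS_k$ share a stratum. Conversely, two cells of an $(n-d)$-stratum are joined by a zigzag of face relations within it. These relations lie in $W_d$, so the two cells are isomorphic in $\bS_k$ for all $k\geq d$. Every $(n-d)$-stratum contains an $(n-d)$-cell by (U2), and every $(n-d)$-cell of $Y_d$ is generic and so lies in such a stratum. This proves (2). Taking $k=n$ and noting that $W_n\subset E_0$ proves (3).
\end{proof}

The functor $\pi$ also recovers the frontier order, as in \cite[Prop 5.11]{nanda}. A morphism in $\bS$ from a cell of $\tau$ to a cell of $\sigma$ is sent to the relation $\tau\succeq\sigma$. Conversely, if $\tau\succeq\sigma$, then each cell of $\sigma$ is a face of a cell of $\tau$, and this face relation provides such a morphism.

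\begin{thebibliography}{9}

\bibitem{as} R.~Asai and J.~Shah. Algorithmic canonical stratifications of simplicial complexes. {\em J. Pure Appl. Algebra}, 226, 2022. arXiv:1808.06568.

\bibitem{bw} A.~Brown and B.~Wang. Sheaf-theoretic stratification learning from geometric and topological perspectives. {\em Discrete Comput. Geom.}, 65:1166--1198, 2021. arXiv:1712.07734.

\bibitem{gz} P.~Gabriel and M.~Zisman. {\em Calculus of Fractions and Homotopy Theory}. Springer, 1967.

\bibitem{gm} M.~Goresky and R.~MacPherson. Intersection homology II. {\em Invent. Math.}, 72:77--129, 1983.

\bibitem{hatcher} A.~Hatcher. {\em Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{lw} A.~T. Lundell and S.~Weingram. {\em The Topology of CW Complexes}. Van Nostrand Reinhold, 1969.

\bibitem{nanda} V.~Nanda. Local cohomology and stratification. {\em Found. Comput. Math.}, 20:195--222, 2020. arXiv:1707.00354.

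\bibitem{np} V.~Nanda and A.~Patel. Canonical stratifications along bisheaves. In {\em Topological Data Analysis: The Abel Symposium 2018}. Springer, 2020. arXiv:1812.05593.

\bibitem{rs} C.~Rourke and B.~Sanderson. Homology stratifications and intersection homology. {\em Geom. Topol. Monogr.}, 2:455--472, 1999. arXiv:math/9911259.

\end{thebibliography}

\end{document}
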